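\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}_{n+1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\eps}{\varepsilon}

\title[Maps to the flag variety by long division]
{The Motivic Class of Based Maps to the Flag Variety, by Long Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

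\begin{document}

\begin{abstract}
Let $\Omega^2_\beta(\Fl)$ be the space of based genus $0$ maps of class
$\beta$ to the complete flag variety over an arbitrary field. Bryan, Elek,
Manners, Salafatinos and Vakil proved that, for strictly monotonic $\beta$,
\[
  [\Omega^2_\beta(\Fl)]=[\GL_n\times\Aff^{D-n^2}]
\]
in the Grothendieck ring of varieties, where $D$ is the dimension of the
space. We give a short elementary proof. The maps correspond to the
unimodular members of an affine space of polynomial matrices, and one
inclusion--exclusion removes the other members. Division with remainder
replaces both the tower of fibrations and the theory of vector bundles used
in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Fix any field $\kk$. We work in the Grothendieck ring of varieties
$K_0(\Var_\kk)$ and put $\LL=[\Aff^1]$. The class of a separated
$\kk$-scheme of finite type means the class of its reduction.

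Write $\Fl$ for the variety of flags of quotients
$\kk^{n+1}\onto E_n\onto\dotsb\onto E_1$ with $\dim E_i=i$, and $\calE_i$
for its universal quotient bundles. Take the standard flag as base point,
and call a map $f\colon\PP^1\to\Fl$ \emph{based} if it sends $\infty=[1:0]$
to that flag. For $\beta=(d_1,\dots,d_n)\in\ZZ^n$, let
\[
  \Omega^2_\beta(\Fl)=\bigl\{f\colon\PP^1\to\Fl \;:\;
  f\text{ is based},\ \deg f^*\calE_i=d_i\text{ for all }i\bigr\},
\]
a locally closed subscheme of the Hilbert scheme of $\PP^1\times\Fl$. It is
empty if some $d_i$ is negative. The class $\beta$ is \emph{strictly
monotonic} when $0<d_n<\dotsb<d_1$. Our purpose is to give a simpler proof
of the following result of Bryan, Elek, Manners, Salafatinos and Vakil.

\begin{theorem}[{\cite[Theorem~1.1]{BEMSV}}]\label{thm:main}
Let $\beta$ be strictly monotonic and put $D=2(d_1+\dots+d_n)$. Then, in
$K_0(\Var_\kk)$,
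\[
  [\Omega^2_\beta(\Fl)]=[\GL_n\times\Aff^{D-n^2}].
\]
\end{theorem}

The proof is modeled on the classical case $n=1$. There the space
$\Omega_d$ of based maps of degree $d$ consists of the coprime pairs of
polynomials $(p,q)$ with $p$ monic of degree $d$ and $\deg q<d$. Dropping
coprimality gives an affine space $X_d=\Aff^{2d}$. Extracting the greatest
common divisor gives $[X_d]=\sum_{c\ge0}\LL^c[\Omega_{d-c}]$, and inverting
this relation gives $[\Omega_d]=[X_d]-\LL[X_{d-1}]$.

We show that the same three steps apply to the whole flag at once. The pair
$(p,q)$ becomes an $(n+1)\times n$ polynomial matrix, and the common divisor
becomes a triangular right factor. The main point is to impose the degree
conditions on suitable \emph{minors} of the matrix, one for each entry. Each
condition can then be solved for its entry by long division, so the matrices
again form an affine space (Proposition~\ref{prop:affine}). The right
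factors form affine spaces for the same reason
(Lemma~\ref{lem:factors}).

The proof in~\cite{BEMSV}, the only earlier one that we know, builds the
flag one step at a time. This leads to a tower whose fibers are spaces of
sections of vector bundles on $\PP^1$. The splitting types of these bundles
vary, and they are controlled using the Birkhoff--Grothendieck theorem,
relative Harder--Narasimhan filtrations, cohomology and base change, and
torsors under special groups. We need neither the tower nor any of these
tools. Besides long division, we use Pl\"ucker coordinates, the freeness of
finitely generated torsion-free modules over a principal ideal domain, and
a standard lemma on $K_0(\Var_\kk)$ whose proof is included.

\subsection{Related work}

Theorem~\ref{thm:main} was motivated by the comparison of algebraic and
continuous mapping spaces due to Segal~\cite{Segal} and
Boyer--Hurtubise--Mann--Milgram~\cite{BHMM}. For the smallest strictly
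monotonic class, Bryan--Elek~\cite{BE} obtained an isomorphism of varieties.

Several of our ingredients have precedents. The sieve by common divisors is
used in the Grothendieck ring by Farb--Wolfson~\cite{FW}, following
Vakil--Wood~\cite{VW}, and on each fiber of the tower
in~\cite[Proposition~2.3]{BEMSV}. Our right factors are a variant of the
Hermite normal form, which Helmke--Jordan--Lieb~\cite{HJL} used to count
reachable linear systems over finite fields.
Arora--Ram--Venkateswarlu~\cite[\S4]{ARV} counted unimodular matrix
polynomials with fixed leading term, by methods of control theory; see
Example~\ref{ex:equal}. Definition~\ref{def:X} is a rectangular version,
written in terms of minors, of the description of based maps and
generalized affine Grassmannian slices by Gauss decompositions in
Braverman--Finkelberg--Nakajima~\cite[\S2]{BFN}. Affine spaces of a similar
kind occur in the work of Hurtubise~\cite{Hurtubise} and
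Mirkovi\'c--Vybornov~\cite{MV}. Finally,
Braverman--Finkelberg--Kazhdan~\cite[\S3]{BFK} also enlarge the space of
based maps and invert a stratification, using quasi-maps and their
intersection cohomology. No result of these papers is assumed below.

\subsection{The role of AI}

The proof and the text of this paper were produced by an AI system. They
have not been refereed or formally verified.

\section{Proof of the main result}

\subsection{An affine space of polynomial matrices}

We record a flag of quotients by its kernels
$F_k=\ker(\kk^{n+1}\onto E_{n+1-k})$, so that $\dim F_k=k$. Order the basis
so that the base point is the flag $F_k=\spn(e_1,\dots,e_k)$. For a map
$\PP^1\to\Fl$, the number $d_{n+1-k}$ is then the degree of the map to
projective space given by the Pl\"ucker coordinates of $F_k$.

It is convenient to index classes by their successive differences. For
$a\in\ZZ^n$ put
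\[
  m_k(a)=a_1+\dots+a_k,\qquad
  w(a)=\sum_{k=1}^n m_k(a)=\sum_{k=1}^n(n+1-k)\,a_k,
\]
and let $\Omega_a$ denote $\Omega^2_\beta(\Fl)$ for the class with
$d_{n+1-k}=m_k(a)$. Then $D=2w(a)$, and $\beta$ is strictly monotonic
exactly when every $a_k\ge1$. Inequalities between vectors are read
coordinatewise.

Below, $z$ is the coordinate on $\Aff^1=\PP^1\setminus\{\infty\}$, $A$ is a
nonzero commutative $\kk$-algebra, and $K$ is a field containing $\kk$. We
set $\deg0=-\infty$.

\begin{definition}\label{def:X}
Let $M$ be an $(n+1)\times n$ matrix over $A[z]$. For a position $(i,j)$
with $\min(i,j)=k$, let $\Delta_{ij}=\Delta_{ij}(M)$ be the minor with rows
$1,\dots,k-1,i$ and columns $1,\dots,k-1,j$. Write $\Delta_k=\Delta_{kk}$
and $\Delta_0=1$. Given $a\in\ZZ^n$, consider the following conditions, for
all $1\le k\le n$:
\begin{enumerate}[label=(\roman*)]
  \item $\Delta_k$ is monic of degree $m_k(a)$;
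  \item $\deg\Delta_{ik}<m_k(a)$ for $k<i\le n+1$;
  \item $\deg\Delta_{kj}<m_k(a)$ for $k<j\le n$.
\end{enumerate}
We call $M$ \emph{based of type $a$} if it satisfies (i) and (ii). We write
$X_a(A)$ for the set of matrices satisfying all three conditions.
\end{definition}

As we will see, (i) and (ii) make the flag spanned by the columns of $M$
tend to the base point as $z\to\infty$. Condition (iii) removes the freedom
to add multiples of a column to later columns.

Order the positions row by row, from left to right. Expanding $\Delta_{ij}$
along its last row gives
\begin{equation}\label{eq:expand}
  \Delta_{ij}=\Delta_{k-1}M_{ij}+r_{ij},\qquad k=\min(i,j),
\end{equation}
where $\Delta_{k-1}$ and $r_{ij}$ are polynomials in the entries that
precede $M_{ij}$. For $M\in X_a(A)$ the factor $\Delta_{k-1}$ is monic, so
\eqref{eq:expand} inductively bounds the degrees of all entries in terms of
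$a$. Thus $X_a$ is an affine $\kk$-scheme of finite type, defined by
polynomial equations in finitely many coefficients. It is empty if some
$m_k(a)$ is negative.

\begin{lemma}\label{lem:division}
Let $p,r,x\in A[z]$ with $p$ monic of degree $m$, let $q$ be the quotient
of $r$ on division by $p$, and let $e\ge0$. Then $px+r$ has degree less
than $m+e$ if and only if $x+q$ has degree less than $e$. Likewise, $px+r$
is monic of degree $m+e$ if and only if $x+q$ is monic of degree $e$.
\end{lemma}

\begin{proof}
The difference between $px+r$ and $p(x+q)$ has degree less than $m$.
\end{proof}

In either case the solutions $x$ have $e$ free parameters, namely the
coefficients of $1,z,\dots,z^{e-1}$ in $x+q$. This parametrization is
natural in $A$, because division by a monic polynomial commutes with ring
homomorphisms.

\begin{proposition}\label{prop:affine}
If $a\ge0$, then $X_a\cong\Aff^{2w(a)}$.
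\end{proposition}

\begin{proof}
Choose the entries of $M$ in order. Definition~\ref{def:X} imposes one
condition for each position $(i,j)$, namely the one on $\Delta_{ij}$. When
we reach a position with $\min(i,j)=k$, the minor $\Delta_{k-1}$ is already
monic of degree $m_{k-1}(a)$. By~\eqref{eq:expand} and
Lemma~\ref{lem:division}, the entry $M_{ij}$ has $a_k$ free parameters.
There are $2(n+1-k)$ positions with $\min(i,j)=k$. We obtain a bijection
$X_a(A)\cong A^{2w(a)}$ that is natural in $A$, and hence an isomorphism of
schemes.
\end{proof}

The next statement is the analogue of extracting a greatest common divisor.
Its proof occupies Section~\ref{sec:factors}.

\begin{proposition}\label{prop:sieve}
For every $a\in\ZZ^n$,
\[
  [X_a]=\sum_{c\ge0}\LL^{w(c)}\,[\Omega_{a-c}].
\]
\end{proposition}

The sum is finite, since $\Omega_{a-c}$ is empty once $m_n(c)>m_n(a)$.

\subsection{Deducing the main theorem}

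For $\eps\in\{0,1\}^n$ write $|\eps|=\eps_1+\dots+\eps_n$.
Proposition~\ref{prop:sieve} implies that, for every $a\in\ZZ^n$,
\begin{equation}\label{eq:inverse}
  [\Omega_a]=\sum_{\eps\in\{0,1\}^n}(-1)^{|\eps|}\,\LL^{w(\eps)}\,[X_{a-\eps}].
\end{equation}
Indeed, on substituting the proposition into the right side, the term
$[\Omega_{a-c}]$ appears with coefficient
$\LL^{w(c)}\sum_{\eps\le c}(-1)^{|\eps|}$. This is $1$ for $c=0$ and $0$
otherwise.

Now suppose that $\beta$ is strictly monotonic. This says precisely that
$a-\eps\ge0$ for every $\eps\in\{0,1\}^n$. Proposition~\ref{prop:affine}
therefore gives $[X_{a-\eps}]=\LL^{D-2w(\eps)}$ in every term
of~\eqref{eq:inverse}. Since $w$ gives the coordinates the weights
$n,n-1,\dots,1$, we get
\[
  [\Omega_a]=\sum_{\eps\in\{0,1\}^n}(-1)^{|\eps|}\,\LL^{D-w(\eps)}
  =\LL^{D-\binom{n+1}{2}}\prod_{k=1}^n(\LL^k-1).
\]
Choosing the columns of an invertible matrix in turn gives the usual
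formula
\[
  [\GL_n]=\prod_{k=0}^{n-1}(\LL^n-\LL^k)
  =\LL^{\binom n2}\prod_{k=1}^n(\LL^k-1).
\]
As $\binom{n+1}2+\binom n2=n^2$, it follows that
$[\Omega_a]=\LL^{D-n^2}[\GL_n]$. All exponents here are non-negative,
because $D\ge n(n+1)$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Triangular right factors}\label{sec:factors}

The proof of Proposition~\ref{prop:sieve} uses three lemmas. The first
parametrizes the right factors, by a second application of long division.

\begin{lemma}\label{lem:factors}
Let $M$ be a matrix over $A[z]$ that is based of type $b$, and let
$c\in\ZZ^n$. Let $H_c(M)$ be the set of upper triangular $n\times n$
matrices $h$ over $A[z]$ with $Mh\in X_{b+c}(A)$. For $h\in H_c(M)$, each
$h_{kk}$ is monic of degree $c_k$; in particular, $H_c(M)$ is empty unless
$c\ge0$. If $c\ge0$, there is a bijection $H_c(M)\cong A^{w(c)}$, natural
in the pair $(A,M)$.
\end{lemma}

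\begin{proof}
Let $h$ be upper triangular and put $g_k=h_{11}\dotsm h_{kk}$, with
$g_0=1$. Minors are multilinear and alternating in the columns, so
\begin{align}
  \Delta_{ik}(Mh)&=g_k\,\Delta_{ik}(M) &&(i\ge k),\label{eq:lower}\\
  \Delta_{kj}(Mh)&=g_{k-1}\Bigl(\Delta_k(M)\,h_{kj}
     +\sum_{l=k+1}^{j}\Delta_{kl}(M)\,h_{lj}\Bigr) &&(j>k).\label{eq:upper}
\end{align}
By~\eqref{eq:lower}, $Mh$ is based of type $b+c$ if and only if each $g_k$
is monic of degree $m_k(c)$, that is, each $h_{kk}$ is monic of degree
$c_k$. Fix such a diagonal.

Condition (iii) for $Mh$ now says that the expression in parentheses
in~\eqref{eq:upper} has degree less than $m_k(b)+c_k$. The sum in that
expression involves only the rows of $h$ below row $k$. We may therefore
fill in the rows from the bottom up, and by Lemma~\ref{lem:division} each
$h_{kj}$ with $j>k$ has $c_k$ free parameters. Including its diagonal
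entry, row $k$ has $(n+1-k)c_k$ parameters, for a total of $w(c)$.
\end{proof}

The other two lemmas are standard. Since $\Fl$ is projective, a map
$\PP^1_K\to\Fl$ is the same as a flag in $K(z)^{n+1}$. Hence an
$(n+1)\times n$ matrix $M$ over $K[z]$ of rank $n$ \emph{represents} a map
$f_M$, for which $F_k$ is spanned by the first $k$ columns. The matrix is
\emph{unimodular} if its $n\times n$ minors have no common factor, or
equivalently if it has rank $n$ at every point of $\Aff^1_K$.

\begin{lemma}\label{lem:dictionary}
Let $f\colon\PP^1_K\to\Fl$ be a map.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item Some unimodular matrix $M$ represents $f$. For any such $M$, the
  matrices representing $f$ are the products $Mh$ with $h$ upper triangular
  over $K[z]$ and $\det h\ne0$. The product $Mh$ is unimodular if and only
  if $\det h$ is constant.
  \item Let $M$ be any matrix representing $f$. Then $f$ is based if and
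  only if $\Delta_k\ne0$ and $\deg\Delta_{ik}<\deg\Delta_k$ for all
  $1\le k<i\le n+1$. If $f$ is based and $M$ is unimodular, then
  $d_{n+1-k}=\deg\Delta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0=F_0\subset\dots\subset F_{n+1}=K(z)^{n+1}$ be the flag of $f$,
and put $\Lambda_k=F_k\cap K[z]^{n+1}$. Each $\Lambda_k/\Lambda_{k-1}$ is a
finitely generated torsion-free $K[z]$-module of rank one, hence free.
Lifting generators gives a basis $v_1,\dots,v_{n+1}$ of $K[z]^{n+1}$ whose
first $k$ members generate $\Lambda_k$. The matrix $M=(v_1,\dots,v_n)$ is
unimodular and represents $f$. The $k$th column of any other representative
lies in $\Lambda_k$, so the representatives are the products $Mh$
described. The maximal minors of $Mh$ are $\det h$ times those of $M$,
which gives the last assertion. In particular, any other unimodular
representative differs from $M$ by an invertible $h$, and so serves equally
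well.

(b) The flags on which no $\Delta_k$ vanishes form the big cell of $\Fl$.
This is an open affine space whose origin is the base point. Its
coordinates are the ratios $\Delta_{ik}/\Delta_k$ for $i>k$, which are the
entries of the lower unitriangular matrix spanning the flag. So $f$ is
based exactly when these rational functions of $z$ are defined and vanish
at $\infty$, which is the first assertion. If $M$ is unimodular, the
$k\times k$ minors of its first $k$ columns are Pl\"ucker coordinates for
$F_k$ with no common factor, so $d_{n+1-k}$ is the largest of their
degrees. When $f(\infty)$ lies in the big cell, $\Delta_k$ attains this
largest degree.
\end{proof}

\begin{lemma}[{cf.~\cite[Chapter~2]{CNS}}]\label{lem:points}
Let $\phi\colon Y\to Z$ be a morphism of separated $\kk$-schemes of finite
type. If $Y(K)\to Z(K)$ is bijective for every field $K\supseteq\kk$, then
$[Y]=[Z]$.
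\end{lemma}

\begin{proof}
We may assume that $Y$ and $Z$ are reduced and nonempty. The local ring of
$Z$ at a generic point $\eta$ is a field $K$, so the map
$\operatorname{Spec}K\to Z$ lifts to $Y$. The lift spreads out to a section
$s\colon V\to\phi^{-1}(V)$ over an open neighborhood $V$ of $\eta$. This
section is a closed immersion because $\phi$ is separated, and it is
surjective because $\phi$ is injective on field-valued points. Hence
$[\phi^{-1}(V)]=[V]$. Now apply Noetherian induction to $Z\setminus V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Let $U_b\subseteq X_b$ be the locus of unimodular matrices. It is open:
the locus in $\Aff^1\times X_b$ where the rank drops is a closed subset of
$\{\Delta_n=0\}$, which is finite over $X_b$ since $\Delta_n$ is monic. We
will apply Lemma~\ref{lem:points} to the two maps
\begin{align*}
  \psi&\colon U_b\longrightarrow\Omega_b, & M&\longmapsto f_M,\\
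  \phi&\colon\coprod_{c\ge0}U_{a-c}\times\Aff^{w(c)}\longrightarrow X_a,
     & (M,h)&\longmapsto Mh,
\end{align*}
where $\Aff^{w(c)}$ parametrizes $H_c(M)$ as in Lemma~\ref{lem:factors}.

Both are morphisms. For $\phi$, this is the naturality in
Lemma~\ref{lem:factors}. For $\psi$, the columns of the universal matrix
define a map $\Aff^1\times U_b\to\Fl$. By (i) and (ii), the big cell
coordinates $\Delta_{ik}/\Delta_k$ are regular near
$\{\infty\}\times U_b$ and vanish along it. The map therefore extends to a
family of based maps $\PP^1\times U_b\to\Fl$, whose members lie in
$\Omega_b$ by Lemma~\ref{lem:dictionary}(b).

To see that $\psi$ is bijective on $K$-points, let $f\in\Omega_b(K)$.
Choose a unimodular representative $M$, and scale its columns by constants
to make each $\Delta_k$ monic. By Lemma~\ref{lem:dictionary}, $M$ is based
of type $b$, and the representatives of $f$ in $X_b(K)$ are the products
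$Mh$ with $h\in H_0(M)$. By Lemma~\ref{lem:factors} there is exactly one
such $h$, and it has determinant $1$. So $f$ has exactly one representative
in $U_b(K)$.

To see that $\phi$ is bijective on $K$-points, let $M'\in X_a(K)$. By
Lemma~\ref{lem:dictionary}(b) the map $f_{M'}$ is based, so it lies in
$\Omega_b(K)$ for a unique $b$. In any preimage $(M,h)$ of $M'$, the matrix
$M$ must be the unique representative of $f_{M'}$ in $U_b(K)$. For this
$M$, Lemma~\ref{lem:dictionary}(a) gives an upper triangular $h$ with
$M'=Mh$, and $h$ is unique because $M$ has rank $n$. Then
$h\in H_{a-b}(M)$, and so $a-b\ge0$ by Lemma~\ref{lem:factors}. Thus $M'$
has exactly one preimage.

Lemma~\ref{lem:points} now gives $[U_b]=[\Omega_b]$ for all $b$, and
$[X_a]=\sum_{c\ge0}\LL^{w(c)}[U_{a-c}]$.
\end{proof}

\subsection{Examples}

We close by writing out $X_a$ in two cases, and by showing where the
computation changes when $\beta$ is not strictly monotonic.

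\begin{example}\label{ex:equal}
Let $a=(e,\dots,e)$ with $e\ge1$. The matrices
\[
  z^e\begin{pmatrix}I_n\\0\end{pmatrix}+(\text{terms of degree less than }e)
\]
satisfy (i)--(iii). They form a closed subvariety of $X_a$ of dimension
$en(n+1)=2w(a)$, which is all of $X_a$ by Proposition~\ref{prop:affine}.
Over a finite field, the points of $U_a$ are thus the matrices of this size
counted in~\cite[\S4]{ARV}. For $e=1$, $U_a$ is the space identified with
$\GL_n\times\Aff^n$ in~\cite{BE}.
\end{example}

\begin{example}
Let $n=2$ and $a\ge0$, and write $\lfloor x/p\rfloor$ for the quotient in
long division. Then $X_a$ consists of the matrices
\[
  \begin{pmatrix}
    p & u\\
    q & s+\lfloor qu/p\rfloor\\
    r & t+\lfloor ru/p\rfloor
  \end{pmatrix},
\]
where $p$ and $s$ are monic of degrees $a_1$ and $a_2$, the polynomials
$q,r,u$ have degree less than $a_1$, and $\deg t<a_2$. There are
$D=4a_1+2a_2$ parameters. For $a_1,a_2\ge1$, equation~\eqref{eq:inverse}
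reads
\[
  [\Omega_a]=\LL^{D}-\LL^2\cdot\LL^{D-4}-\LL\cdot\LL^{D-2}
  +\LL^3\cdot\LL^{D-6}=\LL^{D-4}\,[\GL_2].
\]
\end{example}

\begin{example}
Let $n=2$ and $d_1=d_2=1$, so that $a=(1,0)$ and $D=4$.
Equation~\eqref{eq:inverse} still holds, but two of its terms fall outside
Proposition~\ref{prop:affine}. The scheme $X_{(0,-1)}$ is empty.
Proposition~\ref{prop:sieve} gives $[X_{(1,-1)}]=[\Omega_{(1,-1)}]$, and
this class is $\LL^2-\LL$, since here $F_2$ is constant and $F_1$ is a
based map of degree one to $\PP(F_2)$. Hence
\[
  [\Omega_{(1,0)}]=\LL^4-\LL^2-\LL(\LL^2-\LL)=\LL^4-\LL^3,
\]
whereas $[\GL_2]=\LL^4-\LL^3-\LL^2+\LL$.
\end{example}

\end{document}
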